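\documentclass[12pt]{article}
\usepackage[a4paper, scale=0.7]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{declaration}[theorem]{Global Assumption}
\newtheorem*{glAss}{Global Assumption}

\newlist{parts}{enumerate}{1}
\setlist[parts]{label=\alph*., ref=\alph*}
\newlist{assume}{enumerate}{1}
\setlist[assume]{label=\arabic*., ref=\arabic*}
\newlist{pfenum}{enumerate}{1}
\setlist[pfenum]{label=\arabic*$^\circ$}
\newenvironment{prooff}{\begin{proof}\hfill\begin{pfenum}}{\qedhere\end{pfenum}\end{proof}}

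\newcommand{\R}{\mathbb{R}}
\newcommand{\hod}{\mathrm{HOD}}
\newcommand{\od}{\mathrm{OD}}
\newcommand{\ord}{\mathrm{Ord}}
\newcommand{\ult}{\mathrm{Ult}}
\newcommand{\zf}{\mathrm{ZF}}
\newcommand{\para}{{\parallel}}
\newcommand{\ps}{\mathscr{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dto}{\boldsymbol{\delta}^2_1}

\title{A Short Proof of the Local Definability\\ of $\hod$ in $L(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kasum proved from large cardinals that, for each $\hod$-cardinal $\eta\in[\dto,\Theta)$ of $L(\R)$, the premouse $\hod\para\eta^{+\hod}$ can be defined from $\hod\para\eta$ in a small model built with the club filter on $[\eta]^\omega$.
We give a short proof, based on sharps, condensation, and classical consequences of determinacy.
The resulting definition does not mention the club filter.
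\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of the Result}

The background theory is $\mathrm{ZFC}$ together with the hypothesis of \cite{kasum}.

\begin{glAss}
Some limit of Woodin cardinals has a measurable cardinal above it.
\end{glAss}

It follows that $L(\R)$ satisfies $\mathrm{AD}+\mathrm{DC}$ (see \cite{neemanAD}).
The symbols $\od$, $\hod$, $\Theta$, and $\dto$ always refer to $L(\R)$.
The next theorem gives the notation $\hod\para\eta$ its meaning.

\begin{theorem}[Steel, Woodin]\label{SW}
Let $\M$ be the mouse $\M_\omega$ cut at its least Woodin cardinal.
Then $\M$ is iterable, $\hod\cap V_\Theta$ is the universe of a premouse $\hod\para\Theta$, and $\M$ embeds elementarily into $\hod\para\Theta$.
\end{theorem}
\begin{proof}
See \cite[Section 7]{outline} for the iterability and \cite{steel95, SW} for the rest.
\end{proof}

Below a Woodin cardinal, the core model $K$ can be built locally: for a $K$-cardinal $\alpha\geq\omega_2$, one can recognize $K\para\alpha^{+K}$ inside $H(\alpha^+)$, given $K\para\alpha$ (see \cite[Lemma 3.5]{GSS}).
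Kasum \cite{kasum} found an analogue for $\hod$.
To state it, let $\mu_\eta$ be the family of those subsets of $[\eta]^\omega$ which lie in $L(\R)$ and contain a club of $V$.

\begin{main}[Kasum]
Let $\eta$ be a cardinal of $\hod$ with $\dto\leq\eta<\Theta$, and let $\chi_\eta>\eta$ be least such that the model
$$N_\eta:=L_{\chi_\eta}((\hod\para\eta)^\omega)[\mu_\eta]$$
satisfies $\zf^-+{}$``$\ps([\eta]^\omega)$ exists''.\footnote{
Every large enough regular cardinal has this property, so $\chi_\eta$ exists.
It is shown separately in \cite{kasum} that $\mu_\eta$ is a supercompactness measure of $L(\R)$ and that $\chi_\eta<\Theta$.
We neither use nor reprove these two facts.}
Then $\hod\para\eta^{+\hod}$ is an element of $N_\eta$, and it is definable over $(N_\eta,\in,\mu_\eta)$ from the parameter $\hod\para\eta$.
\end{main}
\begin{proof}
See Corollary \ref{final}.
\end{proof}

The proof in \cite{kasum}, which is the only earlier one that we know of, reaches $\hod\para\Theta$ by a normal iteration tree of length $\Theta+1$ and rebuilds a part of that tree inside $N_\eta$.
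It relies on full normalization \cite{normalization}, universally Baire strategies, Neeman's analysis of supercompactness measures \cite{neemanUF}, Q-structures, and the comparison of suitable premice by short tree strategies.
Our proof needs none of these.
From the analysis of $\hod$ it takes only Theorem \ref{SW}, and it gives the following stronger statement.

\begin{theorem}\label{strong}
Suppose that
\begin{assume}
\item $\eta\in[\dto,\Theta)$ is a cardinal of $\hod$,
\item $N$ is a transitive model of $\zf^-$,
\item the sets $\R$, $\ps(\R)\cap N$, $[\eta]^\omega$, and $\mu_\eta\cap N$ belong to $N$.
\end{assume}
Then $\hod\para\eta^{+\hod}$ belongs to $L(\R)^N$, and it is definable over $(L(\R)^N,\in)$ from $\eta$ and $\hod\para\omega_1^\hod$.
\end{theorem}
\begin{proof}
See Section \ref{sec:local}.
\end{proof}

The question whether $\mu_\eta$ can be eliminated is raised in \cite{kasum}.
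Theorem \ref{strong} eliminates it from the definition.
We still use it, once, to see that the model is tall enough.

\subsection{Notation}

A \emph{real} is a subset of $V_\omega$, so that $L_0(\R)=\R=V_{\omega+1}$.
We identify $\R^n$ with $\R$ by a recursive bijection, and we code finite sequences of ordinals by G\"odel pairing.
For a surjection $h$ from $\R$ onto an ordinal, $x\leq_h y$ means that $h(x)\leq h(y)$.

Premice have Mitchell--Steel indexing.
We write $P|\gamma$ for the $\gamma^{\mathrm{th}}$ level of $P$, and $P\para\gamma$ for that level without its top extender $E^P_\gamma$.
The ordinal height of $P$ is $o(P)$, and its order of construction is $<_P$.
We put
$$\mm:=\hod\para\omega_1^\hod.$$
By acceptability, if $\lambda<\Theta$ is an uncountable cardinal of $\hod$, then the universe of $\hod\para\lambda$ is $H(\lambda)^\hod$.

\subsection{Prerequisites}

Besides Theorem \ref{SW} and the elementary theory of sharps and premice, we use the textbook results collected below.

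\begin{theorem}\label{AD}
The following hold in $L(\R)$.
\begin{parts}
\item\label{turing} (Martin) Every Turing invariant set of reals contains a cone or is disjoint from a cone.
\item\label{wadge} (Wadge, Martin) Write $B\leq_W B'$ if $B$ is a continuous preimage of $B'$ or of its complement. Then $\leq_W$ is a prewellordering of $\ps(\R)$.
\item\label{coding} (Coding Lemma) If $h:\R\to\lambda$ is onto and $I\subseteq\lambda$, then $h^{-1}[I]$ is definable over $(\R,\in,\leq_h)$ from a real.
\item\label{reflection} Every true $\Sigma_1$ statement with parameters in $\R\cup\{\R\}$ holds in $L_{\dto}(\R)$.
\end{parts}
\end{theorem}
\begin{proof}
See \cite[Section 7D]{moschovakis} for the first three parts and \cite[Lemma 1.12]{scales} for the last.
\end{proof}

\begin{theorem}\label{mice}
The following hold.
\begin{parts}
\item\label{comparison} Of any two $\omega$-sound, $(\omega,\omega_1+1)$-iterable premice projecting to $\omega$, one is an initial segment of the other.
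\item\label{condensation} Let $P$ be a proper initial segment of $\M$, and let $\pi:\bar P\to P$ be fully elementary with critical point $\alpha=\rho_\omega(\bar P)$. If $E^P_\alpha=\emptyset$, then $\bar P\lhd P$. Otherwise, $\bar P\lhd\ult(P|\alpha,E^P_\alpha)$.
\end{parts}
\end{theorem}
\begin{proof}
See \cite[Corollary 3.12 and Theorem 5.1]{outline}.
\end{proof}

By elementarity, part \ref{condensation} is also true inside $\hod\para\Theta$ of its own levels.

\subsection{Outline of the Paper}

Sections \ref{sec:od}--\ref{sec:surjection} concern sets of reals and use no fine structure.
Section \ref{sec:sequence} concerns the premouse $\hod\para\Theta$ and is independent of them.
Section \ref{sec:local} combines the two parts.

\subsection{Outline of the Proof}

Let $M:=L(\R)^N$ and $\kappa:=\eta^{+\hod}$.
We first find the \emph{sets} of $\hod$ in $M$, and only afterwards the extender sequence.

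A set of reals is $\od$ exactly when its countable pieces look $\od$, and $M$ can check this because it is taller than $\dto$.
This test comes from Martin's theory of the envelope of a pointclass (cf.\ \cite[Section 5]{TW}).
To apply it to subsets of $\kappa$, we need an $\od$ surjection from $\R$ onto $\eta$ in $M$.
The Coding Lemma then does the rest.

Finding this surjection is the central step.
If $M$ has more than $\eta$ many $\od$ sets of reals, Wadge reducibility provides it.
Otherwise, the theory of these sets is coded by some $A\subseteq\eta$.
The filter $\mu_\eta$ assembles $A^\sharp$ from the sharps of countable sets, so $M$ contains every subset of $\eta$ in $L[A]$.
An induction on infinitary formulas then shows that $M$ contains \emph{all} $\od$ sets of reals.
The induction is a local variant of Woodin's Vop\v enka algebra argument that $\hod$ is constructible from a subset of $\Theta$ (see \cite{SW}).
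Using $\mu_\eta$ to assemble an object from its countable hulls is also the method of \cite{kasum}, where the objects are branches.

It remains to define the extender sequence over $H(\kappa^+)^\hod$ from $\mm$.
That mice can define their sequences in this way is a theorem of Schlutzenberg \cite{schlutzenberg}.
We prove the case that we need in full.
We follow his plan, which combines the stacking argument of \cite{JSSS} with condensation to countable levels, and we finish by a minimality argument which needs only hulls without parameters.

\subsection{AI Disclosure}

This paper, including its proofs, was produced by an AI system.

\section{Ordinal Definable Sets of Reals}\label{sec:od}

\begin{declaration}
We fix $\eta$ and $N$ as in Theorem \ref{strong}, and we put
$$\chi:=N\cap\ord,\qquad M:=L_\chi(\R)=L(\R)^N.$$
\end{declaration}

We have $\chi>\eta\geq\dto$.
The usual reflection argument, carried out in $N$, gives $M\models\zf^-$.
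By Replacement in $N$, the set $\ps(\R)\cap M$ is included in some $L_\gamma(\R)$ with $\gamma<\chi$, so it belongs to $M$.
Note also that anything definable over $M$ from ordinals is $\od$.

\begin{notation}
We denote by $\OO$ the family of all $\od$ sets of reals which belong to $M$.
\end{notation}

\begin{lemma}\label{odreals}
The family $\OO$ and some wellordering of it are definable over $M$ without parameters.
In particular, both belong to $M$.
\end{lemma}
\begin{prooff}
\item For a real $z$, let $\R_z$ be the set of reals recursive in $z$, and let
$$\OO_z:=\{B\cap\R_z : B\subseteq\R\text{ is }\od\}.$$
A set $b$ is in $\OO_z$ iff there is a triple $(\gamma,\varphi,\vec\alpha)$ such that
$$b=\{x\in\R_z : L_\gamma(\R)\models\varphi(x,\vec\alpha)\}.$$
Wellorder these triples in the standard way, comparing $\gamma$ first, and let $<_z$ order the members of $\OO_z$ by their least triples.
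Both $\OO_z$ and $<_z$ depend only on the Turing degree of $z$.

\item Every $b\subseteq\R_z$ is coded by a real, and the existence of a triple for $b$ is a $\Sigma_1$ statement about that real, $z$, and $\R$.
By Theorem \ref{AD}.\ref{reflection}, the least triple has $\gamma<\dto$.
Hence $z\mapsto(\OO_z,<_z)$ is definable over $M$ without parameters.

\item Let $\mathcal E$ consist of the sets of reals $B\in L(\R)$ such that $B\cap\R_z\in\OO_z$ for all $z$.
For $B,B'\in\mathcal E$, put
$$B<B'\iff B\cap\R_z<_z B'\cap\R_z\text{ for a cone of }z.$$
Distinct sets have distinct traces on a cone, so this order is linear by Theorem \ref{AD}.\ref{turing}.
It is wellfounded because countably many cones have a common element.

\item Thus $\mathcal E$ has a wellordering definable in $L(\R)$, and so all its members are $\od$.
Conversely, every $\od$ set of reals is in $\mathcal E$.
Hence $\OO=\mathcal E\cap M$, and the definitions of $\mathcal E$ and $<$ can be evaluated in $M$.
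\end{prooff}

\section{Sharps}\label{sec:sharps}

This is the only section in which $\mu_\eta$ does any work.

For $A\subseteq\lambda$, let $(\lambda,A)^\sharp$ be the set of pairs $(\varphi,\vec\alpha)$ such that $\vec\alpha\in\lambda^{<\omega}$ and
$$L[A]\models\varphi(\vec\alpha,\lambda,A,c_1,\dots,c_k),$$
where $c_1<\dots<c_k$ are Silver indiscernibles for $L[A]$ above $\lambda$.
For $\lambda\leq\eta$ this set exists, since there is a measurable cardinal above $\eta$.
Recall three standard facts.
Every subset of $\lambda$ in $L[A]$ is a section of $(\lambda,A)^\sharp$.
The transitive collapse of an elementary submodel of a large $H(\theta)$ sends sharps to sharps.
For countable $\lambda$, the sharp operation is definable over $H(\omega_1)$.

\begin{lemma}\label{sharps}
Suppose that $A\subseteq\eta$ belongs to $M$.
Then $\ps(\eta)\cap L[A]\subseteq M$.
\end{lemma}
\begin{prooff}
\item For $\sigma\in[\eta]^\omega$, let $e_\sigma:\sigma\to\eta_\sigma$ be the transitive collapse, and let $A_\sigma:=e_\sigma[A\cap\sigma]$.
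For a formula $\varphi$ and $\vec\alpha\in\eta^{<\omega}$, put
$$S_{\varphi,\vec\alpha}:=\{\sigma\in[\eta]^\omega : \vec\alpha\in\sigma^{<\omega}\text{ and }(\varphi,e_\sigma(\vec\alpha))\in(\eta_\sigma,A_\sigma)^\sharp\}.$$

\item We have $[\eta]^\omega\in L(\R)$, because $\eta<\Theta$ and a countable sequence of reals is coded by a real.
So both $N$ and $L(\R)$ contain $A$, $[\eta]^\omega$, and $H(\omega_1)$.
Therefore both contain the function $(\varphi,\vec\alpha)\mapsto S_{\varphi,\vec\alpha}$.

\item Let $X$ be a countable elementary submodel of a large $H(\theta)$ with $\eta,A,\vec\alpha\in X$, and let $\sigma:=X\cap\eta$.
The collapse of $X$ sends $(\eta,A)^\sharp$ to $(\eta_\sigma,A_\sigma)^\sharp$, so $\sigma\in S_{\varphi,\vec\alpha}$ iff $(\varphi,\vec\alpha)\in(\eta,A)^\sharp$.
Since club many $\sigma$ arise in this way,
$$(\varphi,\vec\alpha)\in(\eta,A)^\sharp\iff S_{\varphi,\vec\alpha}\in\mu_\eta\cap N.$$
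Hence $(\eta,A)^\sharp\in N$, and so $\ps(\eta)\cap L[A]\subseteq N$.

\item In particular, every wellordering of $\eta$ in $L[A]$ belongs to $N$, which gives $\eta^{+L[A]}\leq\chi$.
By G\"odel's condensation argument,
$\ps(\eta)\cap L[A]\subseteq L_\chi[A]\subseteq M$.
\end{prooff}

\section{\texorpdfstring{A Surjection from the Reals onto $\eta$}{A Surjection from the Reals onto eta}}\label{sec:surjection}

An \emph{infinitary formula} is built from the atomic formulas of set theory by negation, existential quantification, and disjunction.
A disjunction may be taken over any set of formulas which has only finitely many free variables in total.
The next lemma is the familiar unravelling of the hierarchy of $L(\R)$.

\begin{lemma}\label{infinitary}
Every $\od$ set of reals is defined over $(\R,\in)$ by an infinitary formula which belongs to $L$.
\end{lemma}
\begin{prooff}
\item Define sets of terms $T_\gamma\in L$.
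The set $T_0$ consists of the variables, which range over $\R$, and we take unions at limits.
To get $T_{\gamma+1}$, add to $T_\gamma$ a term $(\gamma,\varphi,\vec s\,)$ for each first-order formula $\varphi$ and each finite sequence $\vec s$ from $T_\gamma$.
Under an assignment of reals to the variables, this term denotes
$$\{u\in L_\gamma(\R) : L_\gamma(\R)\models\varphi(u,\vec s\,)\}.$$
Each term has finitely many variables, and the values of the terms in $T_\gamma$ are exactly the elements of $L_\gamma(\R)$.

\item For first-order $\varphi$ and $\vec t$ from $T_\gamma$, we translate ``$L_\gamma(\R)\models\varphi(\vec t\,)$'' into an equivalent infinitary formula in the variables of $\vec t$.
The translation is defined in $L$, by recursion on $\gamma$ and then on $\varphi$.
Negations and finite disjunctions are kept.
The formula $\exists u\,\varphi(u,\vec t\,)$ becomes the disjunction, over all $s\in T_\gamma$ whose variables $\vec w$ do not occur in $\vec t$, of $\exists\vec w$ followed by the translation of $\varphi(s,\vec t\,)$.

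\item An atomic formula needs no translation if $\gamma=0$, and it has already been translated if $\gamma$ is a limit.
If $\gamma=\beta+1$, then every term in $T_\gamma$ denotes a subset of $L_\beta(\R)$, defined there by a fixed formula from terms in $T_\beta$.
So ``$s\in t$'' and ``$s=t$'' are first-order statements over $L_\beta(\R)$ about terms in $T_\beta$, and these have been translated.

\item An $\od$ set of reals has the form $\{x\in\R:L_\gamma(\R)\models\varphi(x,\vec\alpha)\}$.
We may assume that the ordinals $\vec\alpha$ are above $\omega$, since the others are definable.
Each of them then equals $\ord\cap L_\beta(\R)$ for some $\beta<\gamma$, so it is denoted by a term of $T_\gamma$ without variables.
The translation of $\varphi(x,\vec\alpha)$ is as required.
\end{prooff}

\begin{proposition}\label{surjection}
There is an $\od$ surjection from $\R$ onto $\eta$ which belongs to $M$.
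\end{proposition}
\begin{prooff}
\item List $\OO$ without repetitions as $(B_\xi:\xi<\tau)$, in order of Wadge rank, breaking ties by the wellordering of Lemma \ref{odreals}.
This list is definable over $M$, so it is $\od$ and belongs to $M$.

\item \textbf{Case $\tau>\eta$.}
Then $B_\xi\leq_W B_\eta$ for all $\xi<\eta$.
Every real codes a continuous preimage of $B_\eta$ or of its complement.
Send the real to $\xi$ if this preimage is $B_\xi$ with $\xi<\eta$, and to $0$ otherwise.
This map is as required.

\item \textbf{Case $\tau\leq\eta$.}
Let $A\subseteq\eta$ code the first-order theory of the structure $(\R,\in,B_\xi)_{\xi<\tau}$.
Then $A\in M$ and $A$ is $\od$, so $L[A]\subseteq\hod$.

\item\label{union} If $I\subseteq\tau$ is in $L[A]$, then $\bigcup_{\xi\in I}B_\xi\in\OO$.
Indeed, the union is $\od$ because $I\in\hod$, and it belongs to $M$ because $I\in M$ by Lemma \ref{sharps}.

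\item\label{index} \textbf{Claim.} Every $\od$ set of reals belongs to $\OO$.

Work in $L[A]$.
To each infinitary formula $\psi\in L$, taken with a finite nonempty list of variables that includes its free ones, we assign an index $i(\psi)<\tau$ by recursion.
The index is $0$ if the relevant clause does not provide one.
\begin{itemize}
\item If $\psi$ is atomic, $i(\psi)$ is the $\xi$ such that, according to $A$, the formula $\psi$ defines $B_\xi$.
\item If $\psi$ is $\neg\psi'$ or $\exists v\,\psi'$, then $i(\psi)$ is the $\xi$ such that, according to $A$, the set $B_\xi$ is the complement or the appropriate projection of $B_{i(\psi')}$.
\item If $\psi$ is $\bigvee\Psi$, let $I:=\{i(\psi'):\psi'\in\Psi\}$. Then $i(\psi)$ is the index of the $\subseteq$-least member of $\OO$ which includes $B_\xi$ for all $\xi\in I$. The theory $A$ records all inclusions between members of $\OO$, so this too is computed in $L[A]$.
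\end{itemize}
By induction in $V$, the formula $\psi$ defines $B_{i(\psi)}$.
In the first two clauses this holds because $\OO$ is closed under first-order definitions without parameters.
In the third, $I\in L[A]$, so by \ref{union} the least upper bound exists and is the union.
The claim now follows from Lemma \ref{infinitary}.

\item There is an $\od$ surjection $f:\R\to\eta$.
To see this, let $f_x$ be the least surjection from $\R$ onto $\eta$ which is ordinal definable in $L(\R)$ from the real $x$, or the zero function if there is none.
Since $\eta<\Theta$, some $f_x$ is onto, and we put $f(x,y):=f_x(y)$.
By \ref{index}, the relation $\leq_f$ belongs to $M$, and hence so does its rank function $f$.
\end{prooff}

\section{The Extender Sequence}\label{sec:sequence}

In this section we recover the extender sequence of $\hod$ from its sets.
We begin with a standard form of condensation.

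\begin{definition}
Suppose that $P$ is a passive premouse.
Then $C(P)$ is the transitive collapse of the substructure of $P$ formed by the elements definable without parameters.
\end{definition}

Since $<_P$ is definable, this substructure is elementary, and $C(P)$ depends only on the theory of $P$.

\begin{lemma}\label{hull}
Suppose that $0<\gamma<\Theta$.
Then $C(\hod\para\gamma)=\mm\para\bar\gamma$ for some $\bar\gamma<\omega_1^\hod$.
\end{lemma}
\begin{prooff}
\item The lemma is a first-order statement about $\hod\para\Theta$, so it suffices to prove it for $\M$.
Let $P:=\M\para\gamma$ and $C:=C(P)$.
We may assume that $\gamma$ is least such that $\M\para\gamma$ has the theory of $P$.

\item It follows that $E^\M_\gamma=\emptyset$.
Otherwise, $\gamma$ would be a successor cardinal of $\ult(\M|\gamma,E^\M_\gamma)$, which has $P$ as an initial segment, and there we would find $\gamma'<\gamma$ with $P\para\gamma'\prec P$.

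\item Thus $\M|(\gamma+1)$ is the next level of the $J$-hierarchy above $P$.
Let $D$ be the next level above $C$.
The elementary map $C\to P$ extends to a $\Sigma_1$-elementary map $D\to\M|(\gamma+1)$, so $D$ is an iterable premouse.
Every element of $D$ is $\Sigma_1$-definable from $o(C)$, and so $\rho_1(D)=\omega$.

\item Let $Y$ be the $\Sigma_1$-hull in $D$ of the standard parameter $p_1(D)$.
If $Y\subseteq C$, then the $\Sigma_1$-theory of $p_1(D)$ is the same in $D$ as in $C$, so it belongs to $D$, which is impossible.
Hence $Y$ has an element outside $C$.
That element is constructed at a stage $o(C)+n$ of the $S$-hierarchy, so $o(C)\in Y$ and $Y=D$.
Thus $D$ is its own core, and it is $\omega$-sound.

\item The premouse $D$ belongs to $\M$ and is countable there.
The levels of $\M$ which project to $\omega$ are cofinal in $\omega_1^\M$.
By Theorem \ref{mice}.\ref{comparison}, $D$ is an initial segment of one of them, and hence so is $C$.
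\end{prooff}

\begin{notation}
For the rest of the paper, we put
$$\kappa:=\eta^{+\hod},\qquad U:=H(\kappa^+)^\hod,\qquad W^*:=\hod\para\kappa^{+\hod}.$$
\end{notation}

Thus $U$ is the universe of $W^*$, and $\kappa$ is the largest cardinal of $U$.
The point of passing from $\eta$ to $\kappa$ is that $\kappa$ is regular in $\hod$.

\begin{lemma}\label{boldface}
The extender sequence of $W^*$ is definable over $(U,\in)$ from some parameter.
\end{lemma}
\begin{prooff}
\item Work in $\hod$.
For $\alpha<\kappa$, let $K_\alpha:=W^*\para\kappa$ if $E^{W^*}_\alpha=\emptyset$, and let $K_\alpha:=\ult(W^*|\alpha,E^{W^*}_\alpha)$ otherwise.
The parameter is $(K_\alpha:\alpha<\kappa)\in U$.

\item Let $P\in U$ be a passive premouse with $\kappa\in P$.
Say that $P$ \emph{condenses} iff for every $X\prec P$ with $|X|<\kappa$, $\kappa\in X$, and $X\cap\kappa\in\kappa$, the transitive collapse of $X$ is an initial segment of $K_{X\cap\kappa}$.

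\item Every passive $P\lhd W^*$ with $\rho_\omega(P)=\kappa<o(P)$ condenses.
Indeed, let $X$ be as above, with collapse $\bar P$, and let $\alpha:=X\cap\kappa$.
The anti-collapse has critical point $\alpha$ and sends it to $\kappa$.
By elementarity $\rho_\omega(\bar P)=\alpha$, so Theorem \ref{mice}.\ref{condensation} applies.
Such $P$ are cofinal in $W^*$, because if $W^*|\gamma$ projects to $\kappa$, then so does the passive level $W^*|(\gamma+1)$.

\item Suppose that $P$ and $Q$ both condense.
By the regularity of $\kappa$, there is $X\prec U$ with $P,Q,\kappa\in X$, $|X|<\kappa$, and $X\cap\kappa\in\kappa$.
The images of $P$ and $Q$ under the collapse of $X$ are initial segments of $K_{X\cap\kappa}$, so one is an initial segment of the other.
By elementarity, $P\unlhd Q$ or $Q\unlhd P$.

\item Hence $W^*$ is the union of the premice which condense.
\end{prooff}

We now replace the unspecified parameter by $\mm$.

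\begin{proposition}\label{lightface}
The extender sequence of $W^*$ is definable over $(U,\in)$ from $\mm$.
\end{proposition}
\begin{prooff}
\item Work in $\hod$, and let $\psi(x,a)$ be the formula given by Lemma \ref{boldface}.
For $a\in U$, let
$$W_a:=(U,\in,\{x : U\models\psi(x,a)\}).$$
Call $W_a$ a \emph{candidate} iff
\begin{itemize}
\item $W_a$ is a passive premouse and $W_a\para\omega_1=\mm$,
\item whenever $0<\gamma<\kappa^+$, the premouse $C(W_a\para\gamma)$ has the form $\mm\para\bar\gamma$.
\end{itemize}
This is a first-order property of $a$ and $\mm$ over $(U,\in)$.
By Lemma \ref{hull}, $W^*$ is a candidate.
It suffices to show that it is the only one.

\item\label{lined} If $W$ is a candidate, then $W\para\gamma\prec W$ for some $\gamma<\kappa^+$, since $\kappa^+$ is regular.
Hence $C(W)$ itself has the form $\mm\para\bar\gamma$.

\item Assume towards a contradiction that there are two different candidates.
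Let $\alpha$ be least such that $E^W_\alpha$ is not the same for all candidates $W$.
Then $P:=W\para\alpha$ is the same for all of them, and each $E^W_\alpha$ is a subset of $P$.
Let $u$ be the $<_P$-least element which belongs to $E^W_\alpha$ for some candidates $W$, but not for all.

\item\label{sentence} The pair $(\alpha,u)$ is definable over $(U,\in)$ from $\mm$, and every candidate defines $\mm$ as its own restriction to $\omega_1$.
So there is one sentence $\varphi$, without parameters, such that for all candidates $W$,
$$W\models\varphi\iff u\in E^W_\alpha.$$

\item Choose a candidate $W$ for which $C(W)$ has the least possible height.
Let $a$ be $<_W$-least such that $W_a$ is a candidate and $u$ belongs to exactly one of $E^{W_a}_\alpha$ and $E^W_\alpha$.
Then $a$ is definable over $W$ without parameters.

\item Consequently, every element definable over $W_a$ is definable over $W$, and so $o(C(W_a))\leq o(C(W))$.
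By the choice of $W$, the two heights are equal.
By \ref{lined}, $C(W_a)=C(W)$.
Thus $W_a$ and $W$ have the same theory, although by \ref{sentence} they disagree about $\varphi$.
This is a contradiction.
\end{prooff}

\section{\texorpdfstring{The Local Definition}{The Local Definition}}\label{sec:local}

It remains to find $U$ inside $M$.

\begin{proposition}\label{universe}
The set $U$ belongs to $M$ and is definable over $M$ from $\eta$.
\end{proposition}
\begin{prooff}
\item\label{power} Suppose that $h\in M$ is a surjection from $\R$ onto an ordinal $\lambda$.
Regard each real as a code for a formula and a real parameter, and send it to the image under $h$ of the set that they define over $(\R,\in,\leq_h)$.
This map belongs to $M$ and is definable from $h$.
By Theorem \ref{AD}.\ref{coding}, its range is $\ps(\lambda)\cap L(\R)$.

\item\label{successor} Apply \ref{power} to the surjection of Proposition \ref{surjection}, and take the order types of those subsets of $\eta$ which code wellorderings.
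This gives an $\od$ surjection in $M$ from $\R$ onto $\eta^{+L(\R)}$.
Since $\kappa\leq\eta^{+L(\R)}$, there is also an $\od$ surjection $g:\R\to\kappa$ in $M$.
By \ref{power} again, $\ps(\kappa)\cap L(\R)\in M$.

\item Let $\mathcal S$ consist of the sets of ordinals $I\in M$ for which there is a surjection $h\in M$ from $\R$ onto an ordinal including $I$, such that both $\leq_h$ and $h^{-1}[I]$ belong to $\OO$.
By Lemma \ref{odreals}, the class $\mathcal S$ is definable over $M$ without parameters.

\item Every member of $\mathcal S$ is $\od$.
Conversely, every $\od$ subset of $\kappa$ belongs to $\mathcal S$, as witnessed by $g$.
Hence $\mathcal S\cap\ps(\kappa)=\ps(\kappa)\cap\hod$, and this set belongs to $M$.

\item Now $\kappa$ is the supremum of the order types of the wellorderings coded by members of $\mathcal S\cap\ps(\eta)$.
The elements of $U$ are the sets obtained by transitive collapse from codes in $\mathcal S\cap\ps(\kappa)$.
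Both descriptions can be evaluated in $M$, and $U\in M$ by Replacement.
\end{prooff}

\begin{proof}[Proof of Theorem \ref{strong}]
By Proposition \ref{universe}, $U$ belongs to $M$ and is definable there from $\eta$.
The premouse $\hod\para\eta^{+\hod}$ is the restriction of $W^*$ to the largest cardinal of $U$.
It is an element of $U$, and by Proposition \ref{lightface} it is definable over $(U,\in)$ from $\mm$.
\end{proof}

\begin{corollary}\label{final}
The Main Theorem holds, with a definition that does not use the predicate $\mu_\eta$.
\end{corollary}
\begin{prooff}
\item The model $N_\eta$ is transitive and satisfies $\zf^-$.
It contains $(\hod\para\eta)^\omega$, and therefore $\R$ and $[\eta]^\omega$.
It also contains $\ps([\eta]^\omega)\cap N_\eta$, and therefore $\ps(\R)\cap N_\eta$.
Being constructed relative to $\mu_\eta$, it contains the intersection of $\mu_\eta$ with $\ps([\eta]^\omega)\cap N_\eta$, which is $\mu_\eta\cap N_\eta$.
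So Theorem \ref{strong} applies with $N=N_\eta$.

\item The class $L(\R)^{N_\eta}$ is definable over $(N_\eta,\in)$.
The parameters $\eta$ and $\mm$ are definable from $\hod\para\eta$, as its height and its restriction to its first uncountable cardinal.
\end{prooff}

Step \ref{successor} of the proof of Proposition \ref{universe} also improves the bound $\eta^{+\hod}<\chi_\eta$ of \cite{kasum}.

\begin{corollary}
$\eta^{+L(\R)}<\chi_\eta$.\qed
\end{corollary}

\end{document}
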